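\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.9cm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GW}{\operatorname{GW}}
\newcommand{\Witt}{\operatorname{W}}
\newcommand{\KMW}{K^{\mathrm{MW}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\id}{\operatorname{id}}
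\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Bez}{\text{B\'ez}}
\newcommand{\dA}{\deg^{\A^1}}
\newcommand{\dB}{\deg^{\Bez}}
\newcommand{\gw}[1]{\langle#1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[B\'ezoutians and arbitrary maps of motivic spheres]{B\'ezoutians and the $\mathbb{A}^1$-degree of arbitrary maps of motivic spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a closed formula, in terms of multivariate B\'ezoutians, for the $\A^1$-degree of an arbitrary self-map of a split affine quadric over an arbitrary field. In even dimensions the degree is a difference of two B\'ezoutian forms. Morphisms of quadrics represent all homotopy classes of self-maps of the corresponding motivic spheres, so the formula computes Morel's degree on its whole domain, with no assumption of isolated zeros or general position. It also computes Morel's invariants in $\Witt(k)$ and $\KMW_1(k)$ for maps between $Q_{2n}$ and $Q_{2n+1}$. The theorem of Brazelton--McKean--Pauli on isolated zeros is the zero-dimensional case of our results.
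\end{abstract}
\maketitle

\section{Introduction}

Morel~\cite{Morel} attaches to every self-map of a motivic sphere over a field $k$ a degree in the Grothendieck--Witt ring $\GW(k)$. Algebraic formulas for this degree are known for maps of a special shape, namely those coming from a rational function on the line~\cite{Caz} or from isolated zeros of an endomorphism of affine space~\cite{KW,BBMMO,BW}. The most general of these is the theorem of Brazelton--McKean--Pauli~\cite[Theorem~1.2]{BMP}, which identifies the degree with the B\'ezoutian form when $\operatorname{char}k\neq2$. Like holomorphic maps in topology, these maps are far from typical: their degrees never have negative rank. In this paper we extend the B\'ezoutian formula to all maps, over all fields.

To represent every homotopy class by polynomials, one uses the quadrics
\[
Q_{2n}=\{x\cdot y=z(1-z)\}\subset\A^{2n+1}_k,\qquad Q_{2n+1}=\{x\cdot y=1-st\}\subset\A^{2n+2}_k,
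\]
where $x=(x_1,\dots,x_n)$ and $y=(y_1,\dots,y_n)$; see~\cite{ADF,AHW,Asok}. Throughout, we write
\[
d=2n+\delta,\qquad e=2n+\eps,\qquad\delta,\eps\in\{0,1\}.
\]
Since $Q_d\simeq(\P^1)^{\wedge n}\wedge\Gm^{\wedge\delta}$, a morphism $\varphi:Q_d\to Q_e$ has a degree $\dA(\varphi)$ in the Milnor--Witt group $\KMW_{\eps-\delta}(k)$. This group is $\GW(k)$ if $d=e$, and is the Witt group $\Witt(k)$ if $d=e+1$. When $\eps=1$, we record an element $\alpha$ by the pair $(\alpha\bmod\eta,\ \eta\alpha)$, which determines it. The pair lies in $k^\times\times\GW(k)$ if $\delta=0$. If $\delta=1$, it lies in $\mathbb{Z}\times\Witt(k)$ and consists of the rank and the Witt class.

The locus $\{y=0\}$ in $Q_d$ is $\A^n\times Q_\delta$, so we will take B\'ezoutians over the ring $R=\OO(Q_\delta)$, which is $k\times k$ or $k[s^{\pm1}]$. Let $f_1,\dots,f_m\in R[u_1,\dots,u_m]$ with $m\geq1$, and let $Z=\Spec A$ be an open and closed subscheme of $V(f)$ that is finite over $R$. The \emph{B\'ezoutian} $\Bez(f)$ is the image in $A\otimes_RA$ of the determinant of the matrix
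\[
\Delta_{ij}=\frac{f_i(Y_1,\dots,Y_{j-1},X_j,\dots,X_m)-f_i(Y_1,\dots,Y_j,X_{j+1},\dots,X_m)}{X_j-Y_j}.
\]
Its coefficients in a basis of $A$, taken over each component of $\Spec R$, are the Gram matrix of the \emph{B\'ezoutian form} $\beta_{f,Z}$. For a form $\beta$ over $R$ and a unit $c\in R^\times$, put
\[
\begin{array}{lll}
\partial\beta=\beta|_{z=0}-\beta|_{z=1}\in\GW(k),&\partial c=c|_{z=0}/c|_{z=1}\in k^\times&\text{if }\delta=0,\\[3pt]
\partial\beta=\text{second residue of $\beta$ at $s$}\in\Witt(k),\quad&\partial c=\operatorname{ord}_s(c)\in\mathbb{Z}&\text{if }\delta=1.
\end{array}
\]

\begin{definition}\label{def:bez}
The \emph{B\'ezoutian degree} of $(Z,f)$ is $\dB(Z,f)=\partial\beta_{f,Z}$. If $a\in R[u]$ is invertible on $Z$, write $af=(f_1,\dots,f_{m-1},af_m)$ and set
\[
\dB(Z,f,a)=\big(\partial\Nm_{A/R}(a),\ \partial\beta_{af,Z}-\partial\beta_{f,Z}\big).
\]
We use the first version when $\eps=0$ and the second when $\eps=1$. In general, the entry $a$ of a triple $(Z,f,a)$ is to be omitted when $\eps=0$.
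\end{definition}

For each integer $N\geq2$, Definition~\ref{def:nu} provides an explicit polynomial map
\[
(\nu_N,p_N):\A^n\times Q_\delta\to Q_d\times\A^n.
\]
It has integer coefficients and depends only on $d$ and $N$. For example, if $d=2$ and $z\in\{0,1\}$, then $\nu_N=\big(x,\ x^{N-1}(1-2z-x^N),\ z+x^N\big)$ and $p_N=x^{N^2}$. Our main theorem says that this one substitution turns the degree of any morphism into a B\'ezoutian degree.

\begin{theorem}\label{thm:main}
Let $k$ be any field, let $n\geq1$, and let $\varphi:Q_d\to Q_e$ be any morphism. Put $F=x\circ\varphi$, and put $G=(1-z)\circ\varphi$ if $e$ is even and $G=s\circ\varphi$ if $e$ is odd. Let $D$ bound the degrees of polynomials representing $F$ and $G$. For any $N>2(2D+1)^n$, set
\[
a=G(\nu_N),\qquad f=F(\nu_N)-a^2p_N,\qquad Z=\Spec R[x_1,\dots,x_n,a^{-1}]/(f).
\]
Then $Z$ is finite over $R$, and
\[
\dA(\varphi)=\dB(Z,f,a).
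\]
In particular, the degree of any self-map of $Q_{2n}$ is the difference $\beta_{f,Z}|_{z=0}-\beta_{f,Z}|_{z=1}$ of two B\'ezoutian forms in $n$ variables.
\end{theorem}

We deduce this from a second statement, which covers morphisms of quadrics and isolated zeros at once. A \emph{system} of codimension $n$ on $Q_d$ consists of $m+n$ functions $f$ on $\A^m\times Q_d$, an open and closed subscheme $Z\subset V(f)$ that is finite over $Q_d$, and a function $a$ that is invertible on $Z$. A collapse construction gives it a degree in $\KMW_{\eps-\delta}(k)$ (Definition~\ref{def:degree}). Write $w=z$ if $d$ is even and $w=(s,t)$ if $d$ is odd. We call the system \emph{admissible} if the projection $(y,w):Z\to\A^n\times\A^{\delta+1}$ is finite over some open neighborhood of $0\times\A^{\delta+1}$.

\begin{theorem}\label{thm:systems}
Let $k$ be any field, and let $(Z,f,a)$ be an admissible system of codimension $n$ on $Q_d$, with $m+n\geq1$. Let $(Z_0,f_0,a_0)$ be its restriction to $y=0$, regarded as $m+n$ equations over $R$ in the variables $(u_1,\dots,u_m,x_1,\dots,x_n)$. Then
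\[
\dA(Z,f,a)=\dB(Z_0,f_0,a_0).
\]
\end{theorem}

For $d=0$ every system is admissible. Taking $\eps=0$ and $Z$ over the point $z=0$, we recover both the local and the global statement of~\cite[Theorem~1.2]{BMP}, without the restriction on the characteristic.

\begin{remark}
The new case is $n\geq1$, where every component of $Z$ has dimension at least $n$. It rests on two constructions: an explicit homotopy that concentrates a system on $\{y=0\}$, and a Noether normalization that preserves the equation of the quadric. The exponents in $\nu_N$ and $p_N$ are large, because one substitution has to serve for all $\varphi$ and all fields. Over an infinite field, an affine-linear substitution depending on $\varphi$ is enough (Section~\ref{sec:algorithm}).
\end{remark}

\subsection{Outline}
Systems and their degrees are set up in Section~\ref{sec:notation}. Section~\ref{sec:isolated} treats the case $n=0$. The homotopy is constructed in Section~\ref{sec:desuspension} and the normalization in Section~\ref{sec:noether}. We combine them in Section~\ref{sec:proof} to prove both theorems, and record the resulting algorithm. Section~\ref{sec:examples} contains examples, one of which shows that admissibility cannot be dropped from Theorem~\ref{thm:systems}. In Section~\ref{sec:application} we obtain an algebraic criterion for two morphisms of quadrics to be homotopic, and determine how fast the $\A^1$-degree of a self-map of $Q_{2n}$ can grow with $D$.

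\subsection{Background}
The algebra of the B\'ezoutian form is due to Scheja--Storch~\cite{SS}. Kass--Wickelgren~\cite{KW} related it to the local $\A^1$-degree at rational and \'etale zeros, and~\cite{BBMMO} treated zeros with separable residue field. For other zeros, \cite{BMP} relies on a computation of Bachmann--Wickelgren~\cite{BW} in Hermitian $K$-theory, which is where $2$ must be invertible. The removal of that hypothesis was anticipated in~\cite{BW}. We give a direct proof in all characteristics, using moving arguments of the kind found in~\cite{KW,Nes,DK,Orm} and the Euclidean algorithm as in~\cite{Caz}. Ormsby~\cite{Orm} recently showed that the Scheja--Storch form realizes Morel's isomorphism, over infinite perfect fields of characteristic not $2$, on classes presented by framed correspondences with finite support. Our Sections~\ref{sec:desuspension} and~\ref{sec:noether} produce such a presentation from a given morphism.

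The homotopy type of $Q_{2n}$ was found by Asok--Doran--Fasel~\cite{ADF}. That all homotopy classes come from morphisms is due to Asok--Hoyois--Wendt~\cite{AHW} and Asok~\cite{Asok}. Degrees of particular morphisms have been computed by pulling back an orientation class; see for instance~\cite{Wendt}. Barth--Hornslien--Quick--Wilson~\cite{BHQW} study morphisms $Q_2\to\P^1$ in detail. We know of no earlier formula that applies to all morphisms.

Several of our tools are borrowed. Systems are a polynomial form of Voevodsky's framed correspondences~\cite{GP}. The homotopy of Section~\ref{sec:desuspension} is in the spirit of the scaling argument in Lawson's suspension theorem~\cite{Lawson}. Section~\ref{sec:noether} combines Nagata's substitution~\cite[\S14]{Nagata} with Eichler transformations. The deformation $F-G^2p$ is modeled on the moving lemma for Euler class groups~\cite{AF}. A difference of two intersection counts, taken for a large exponent $N$, also appears in Voevodsky's cancellation theorem~\cite{Voe}.

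\section{Notation and conventions}\label{sec:notation}

The field $k$ is arbitrary. We write $Q_d=\{x\cdot y=g(w)\}$, where $g=z(1-z)$ or $g=1-st$. Unless stated otherwise we work in the stable motivic homotopy category, and we omit $\Sigma^\infty$. Let $T^n=\A^n/(\A^n\smallsetminus0)$, identified with $(\P^1)^{\wedge n}$ by the collapse map. We point $\Gm$ at $1$ and put $S_d=T^n\wedge\Gm^{\wedge\delta}$. The structure map $X_+\to S^0$ of a scheme $X$ is denoted $\pr$.

Morel's theorem gives isomorphisms $[S_d,S_e]\cong\KMW_{\eps-\delta}(k)$, compatible with field extensions~\cite[Corollary~6.43]{Morel}. (Imperfect fields are covered by base change from the prime field~\cite[Appendix~A]{Hoyois}.) A unit $c$ gives the symbol $[c]:S^0\to\Gm$, and multiplication by $c$ on $T$ is $\gw{c}=1+\eta[c]$. In its universal form, this relation says that the multiplication map $T\wedge(\Gm)_+\to T$ is the suspension of $\pr+\eta\circ\iota_1$, where $\iota_1:(\Gm)_+\to\Gm$ is the canonical map.

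We use the following facts in every characteristic; see~\cite[\S3]{Morel} and~\cite{Deglise}. We have $\KMW_0=\GW$ and $\KMW_{-1}=\Witt\cdot\eta$. The map $\alpha\mapsto(\alpha\bmod\eta,\eta\alpha)$ is injective on $\KMW_0$ and on $\KMW_1$. The group $\GW(k)$ injects into $\GW$ of any purely transcendental extension. The second residue at $s$ sends $\gw{s^ic}$, where $c$ is a unit at $s=0$, to $\gw{c(0)}$ for odd $i$ and to $0$ for even $i$.

\begin{definition}\label{def:system}
Let $X$ be a smooth affine $k$-scheme. A \emph{system} $(Z,f,a)$ on $X$ of \emph{level} $m$ and \emph{codimension} $c$ consists of functions $f=(f_1,\dots,f_{m+c})$ on $\A^m\times X$, an open and closed subscheme $Z\subset V(f)$ that is finite over $X$, and a function $a$ on $\A^m\times X$ that is invertible on $Z$. We call $Z$ the \emph{support}, and impose no condition on its dimension.

Choose an open neighborhood $U$ of $Z$ on which $a$ is invertible and $V(f)\cap U=Z$. Collapse and excision give a map
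\begin{equation}\label{eq:class}
(\P^1)^{\wedge m}\wedge X_+\longrightarrow U/(U\smallsetminus Z)\xrightarrow{(f,a)}T^m\wedge T^c\wedge\Gm^{\wedge\eps}.
\end{equation}
Its desuspension is the \emph{class} $[Z,f,a]:X_+\to T^c\wedge\Gm^{\wedge\eps}$. A \emph{homotopy} of systems is a system on $X\times\A^1$.
\end{definition}

The map~\eqref{eq:class} also makes sense if $f$ and $a$ are given only on a Nisnevich neighborhood $U$ of $Z$. We use this extra freedom once, in Proposition~\ref{prop:desuspension}.

\begin{lemma}\label{lem:formal}
Classes of systems have the following properties.
\begin{enumerate}[(i)]
\item They commute with pullback in $X$ and with field extensions. Homotopic systems have the same class.
\item If $Z=Z'\sqcup Z''$, then $[Z,f,a]=[Z',f,a]+[Z'',f,a]$.
\item Write $f=(f',f'')$, where $f'$ has $m$ entries, and let $v=(v_1,\dots,v_n)$ be new variables placed after $u$. The system $(Z\times0,(f',v,f''),a)$ of level $m+n$ has class $[Z,f,a]$.
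\end{enumerate}
\end{lemma}
\begin{proof}
The map~\eqref{eq:class} is natural, which gives (i). In (ii), the middle term of~\eqref{eq:class} is a wedge, hence stably a direct sum. In (iii), the new map is the smash product of~\eqref{eq:class} with the equivalence $(\P^1)^{\wedge n}\to T^n$, inserted in the same position in source and target.
\end{proof}

Two homotopies with constant support will occur often. First, we may multiply $f$ by an elementary matrix with polynomial entries, and hence by any element of $\SL_{m+c}(k)$: scale the off-diagonal entry by the homotopy parameter $\lambda$. Second, if $I$ is the ideal of $Z$, we may add to $f$ a tuple $h$ with entries in $I^2$. Indeed $I[\lambda]=(f+\lambda h)+I[\lambda]^2$, so $Z\times\A^1$ is open and closed in $V(f+\lambda h)$ by Nakayama's lemma.

The quadric $Q_d$ carries a \emph{tautological system} of level $0$ and codimension $n$. It is $(\{x=0,z=0\},x)$ for even $d$, and $(\{x=0\},x,s)$ for odd $d$. Its class $\iota_d:(Q_d)_+\to S_d$ is induced by an $\A^1$-weak equivalence $Q_d\to S_d$. For even $d$, this holds because the complement of $\{x=0,z=0\}$ is $\A^1$-contractible~\cite{ADF}. For odd $d$, the map is the affine bundle $(x,s):Q_d\to\A^{n+1}\smallsetminus0$, followed by the collapse of the contractible subspace $\big((\A^n\smallsetminus0)\times\A^1\big)\cup(\A^n\times1)$. It follows that $(\pr,\iota_d):(Q_d)_+\to S^0\oplus S_d$ is a stable equivalence. Let $\kappa_d:S_d\to(Q_d)_+$ be the unique map with
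\[
\pr\circ\kappa_d=0,\qquad\iota_d\circ\kappa_d=\id.
\]

\begin{definition}\label{def:degree}
The \emph{$\A^1$-degree} of a system of codimension $n$ on $Q_d$ is
\[
\dA(Z,f,a)=[Z,f,a]\circ\kappa_d\in[S_d,S_e]=\KMW_{\eps-\delta}(k).
\]
The $\A^1$-degree of a morphism $\varphi:Q_d\to Q_e$ is $\dA(\varphi)=\iota_e\circ\varphi_+\circ\kappa_d$.
\end{definition}

Thus $\dA(\varphi)$ is the usual reduced stable class of $\varphi$. By Lemma~\ref{lem:formal}(i), it is also the degree of the pullback of the tautological system along $\varphi$.

\section{B\'ezoutians and isolated zeros}\label{sec:isolated}

In this section $K$ is a field, and all systems have codimension $0$ and level $m\geq1$.

\begin{lemma}\label{lem:families}
Let $R$ be $K$, $K[\lambda]$ or $K[s^{\pm1}]$, and let $(Z,f)$ be a system on $\Spec R$. Then $A=\OO(Z)$ is free over $R$, and $\beta_{f,Z}$ is symmetric and non-degenerate. This form commutes with base change and is additive over disjoint unions of supports. If $R=K[\lambda]$, its values at $\lambda=0$ and $\lambda=1$ agree in $\GW(K)$.
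\end{lemma}
\begin{proof}
The scheme $Z$ has dimension at most $\dim R$, and is locally cut out by $m$ equations in a smooth scheme of dimension $m+\dim R$. So it is Cohen--Macaulay of pure dimension $\dim R$, and $A$ is torsion-free, hence free. Compatibility with base change is clear from the definition. Over a field of any characteristic, the B\'ezoutian matrix is symmetric and invertible by~\cite[\S3]{SS}; see also~\cite[\S\S3--4]{BMP}. Applying this to all residue fields of $R$ gives the same over $R$.

Since $\sum_j\Delta_{ij}(X_j-Y_j)=f_i(X)-f_i(Y)$, Cramer's rule shows that $\Bez(f)$ is killed by $b\otimes1-1\otimes b$ for all $b\in A$. Taking $b$ idempotent gives additivity. The last assertion is the stable form of Harder's theorem~\cite[Lemma~30]{KW}, which holds in every characteristic.
\end{proof}

\begin{theorem}\label{thm:isolated}
For every system $(Z,f)$ on $\Spec K$ we have $[Z,f]=\beta_{f,Z}$ in $\GW(K)$. The same holds if $[Z,f]$ is defined as in~\cite{KW,BMP}, with $\P^m/\P^{m-1}$ in place of $(\P^1)^{\wedge m}$.
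\end{theorem}
\begin{proof}
The argument applies to either definition. After a purely transcendental extension, we may assume that $K$ is infinite. Put $E(Z,f)=[Z,f]-\beta_{f,Z}$, and let $I$ be the ideal of $Z$. By Lemmas~\ref{lem:formal} and~\ref{lem:families}, $E$ is additive and homotopy invariant. In particular, it is unchanged by the following moves:
\begin{enumerate}[(a)]
\item adding elements of $I^2$ to the $f_i$;
\item multiplying $f$ by an elementary matrix over $K[u]$;
\item substituting $u_i+h$ for $u_i$, where $h$ is a polynomial in the other variables.
\end{enumerate}
These moves turn a simple rational zero into the zero of $(cu_1,u_2,\dots,u_m)$, for which both sides are $\gw{c}$. So $E$ vanishes at simple rational zeros.

Call $f$ \emph{diagonal at infinity} if the top homogeneous part of each $f_i$ is $c_iu_i^{N_i}$ with $c_i\in K^\times$. A linear homotopy of the lower terms then has a zero scheme that is finite over $K[\lambda]$. So we may deform each $f_i$ to $c_i$ times a product of distinct monic linear polynomials in $u_i$. Therefore
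\begin{equation}\label{eq:diagonal}
E(V(f),f)=0\quad\text{if $f$ is diagonal at infinity.}
\end{equation}

\emph{Step 1.} Let $P,P'\in K[u_1]$ be coprime with $P\neq0$, and let $Z=V(P,u_2,\dots,u_m)$ and $f=(PP',u_2,\dots,u_m)$. We show $E(Z,f)=0$ by induction on $\deg P$. If $\deg P=0$, then $Z$ is empty. Otherwise, by (a), we may replace $P'$ by its remainder modulo $P$, which is nonzero. Now $V(f)=Z\sqcup V(P',u_2,\dots,u_m)$. The function $E$ vanishes on the whole by~\eqref{eq:diagonal} and on the second piece by induction, so it vanishes on $Z$.

\emph{Step 2.} Let $Z$ be \'etale over $K$. A general linear form separates the geometric points of $Z$, so by (c) we may assume that $u_1$ generates $\OO(Z)$. By (c) again, we may assume that $I=(P(u_1),u_2,\dots,u_m)$. Both $f$ and $(P,u_2,\dots,u_m)$ are bases of $I/I^2$ over $\OO(Z)$, which is a product of fields. The transition matrix is therefore a product of elementary matrices times a matrix $\operatorname{diag}(P',1,\dots,1)$. Moves (a) and (b) reduce us to Step~1.

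\emph{Step 3.} For general $Z$ we prescribe the top terms, as in the re-topping argument of~\cite{Orm}. Choose generators $h_j$ of $I^2$, and monic polynomials $P_i(u_i)\in I^2$ whose degrees exceed all $\deg f_l$ and all $\deg h_j+1$. Put
\[
\tilde f_i=f_i+P_i(u_i)+\sum_j\ell_{ij}h_j,
\]
where the $\ell_{ij}$ are polynomials of degree at most $1$. At a geometric point outside $Z$ some $h_j$ is nonzero, so the affine map from the coefficients of the $\ell_{ij}$ to the $1$-jet of $\tilde f$ at that point is surjective. The vanishing there of $\tilde f$ and of its Jacobian determinant is thus a condition of codimension $m+1$. As the point moves in a space of dimension $m$, a general choice of the $\ell_{ij}$ gives $V(\tilde f)=Z\sqcup Z'$ with $Z'$ \'etale. By (a), \eqref{eq:diagonal} and Step~2,
\[
E(Z,f)=E(Z,\tilde f)=E(V(\tilde f),\tilde f)-E(Z',\tilde f)=0.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:unit}
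Let $(Z,f,a)$ be a system on $\Spec K$ with $\eps=1$, and let $\gamma\in\KMW_1(K)$ be its class. Then $\eta\gamma=\beta_{af,Z}-\beta_{f,Z}$, and the image of $\gamma$ in $K^\times$ is $\Nm_{\OO(Z)/K}(a)$.
\end{proposition}
\begin{proof}
The pair $(f,a)$ defines a map $(\P^1)^{\wedge m}\to T^m\wedge(\Gm)_+$. Composing it with multiplication on the last factor of $T^m$ gives $[Z,af]=[Z,f]+\eta\gamma$. Theorem~\ref{thm:isolated} now yields the first claim.

The second claim may be checked over an algebraic closure. By additivity, we may then assume that $Z$ is supported at one rational point $P$. The linear homotopy from $a$ to the constant $a(P)$ is invertible on $Z\times\A^1$, so $\gamma=\beta_{f,Z}\cdot[a(P)]$. Its image in $K^\times$ is $a(P)^{\dim\OO(Z)}=\Nm(a)$.
\end{proof}

\begin{corollary}\label{cor:n=0}
Every system $(Z,f,a)$ of codimension $0$ on $Q_\delta$ has $\dA(Z,f,a)=\dB(Z,f,a)$.
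\end{corollary}
\begin{proof}
If $\delta=0$, then $\kappa_0$ is the class of the point $z=0$ minus the class of the point $z=1$. Apply Theorem~\ref{thm:isolated} or Proposition~\ref{prop:unit} at each point.

If $\delta=1$, write $[Z,f,a]=\gamma_0\circ\pr+\gamma_1\circ\iota_1$, so that $\gamma_0\in\KMW_\eps(k)$ and $\gamma_1=\dA(Z,f,a)$. Over the generic point of $Q_1$ this class becomes $\gamma_0+\gamma_1[s]\in\KMW_\eps(k(s))$. If $\eps=0$, write $\gamma_1=c\eta$ with $c\in\GW(k)$. Theorem~\ref{thm:isolated} for $K=k(s)$ gives $\beta_{f,Z}=\gamma_0+c(\gw{s}-1)$, whose second residue is the Witt class of $c$. If $\eps=1$, Proposition~\ref{prop:unit} gives
\[
\Nm(a)\in k^\times\cdot s^{\rank\gamma_1},\qquad\beta_{af,Z}-\beta_{f,Z}=\eta\gamma_0+\gamma_1(\gw{s}-1).
\]
Applying $\partial$ returns the rank and the Witt class of $\gamma_1$.
\end{proof}

\section{Desuspension}\label{sec:desuspension}

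We now show that restricting an admissible system to $\{y=0\}$ does not change its degree. Let $L=V(x)\subset Q_d$. This is $\A^n\times Q_\delta$, with coordinates $(y,w)$. Its projection to $Q_\delta$ extends to a morphism $\rho:\widetilde U\to Q_\delta$ on a Nisnevich neighborhood $\widetilde U$ of $L$:
\[
\begin{array}{lll}
\widetilde U=\{z\neq1\}\sqcup\{z\neq0\},\quad&\rho=0\sqcup1&\text{if }\delta=0,\\[2pt]
\widetilde U=\{s\neq0\},&\rho=(s,s^{-1})\quad&\text{if }\delta=1.
\end{array}
\]
On $\widetilde U$ we have $w\equiv\rho$ modulo the ideal $(x)$. Define
\[
\theta:(Q_d)_+\longrightarrow Q_d/(Q_d\smallsetminus L)\cong\widetilde U/(\widetilde U\smallsetminus L)\xrightarrow{(x,\rho)}T^n\wedge(Q_\delta)_+.
\]

\begin{lemma}\label{lem:theta}
We have $\theta\circ\kappa_d=T^n\wedge\kappa_\delta$.
\end{lemma}
\begin{proof}
It suffices to compare the two sides after composing with $T^n\wedge\iota_\delta$ and with $T^n\wedge\pr$. By construction $(T^n\wedge\iota_\delta)\circ\theta=\iota_d$, so in the first case both sides give the identity. The map $(T^n\wedge\pr)\circ\theta$ is the composite $(Q_d)_+\xrightarrow{x}\A^n_+\to T^n$. Since $\A^n$ is contractible, it factors through $\pr$. So in the second case both sides give zero.
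\end{proof}

\begin{proposition}\label{prop:desuspension}
Let $(Z,f,a)$ be an admissible system on $Q_d$ of level $m$ and codimension $n$. Its restriction $(Z_0,f_0,a_0)$ to $y=0$ is a system on $Q_\delta$ of level $m+n$ and codimension $0$, and
\[
[Z,f,a]=\big(T^n\wedge[Z_0,f_0,a_0]\big)\circ\theta.
\]
\end{proposition}
\begin{proof}
Let $\Omega\subset\A^n\times\A^{\delta+1}$ be an open neighborhood of $0\times\A^{\delta+1}$ over which $Z$ is finite. Its existence shows that $Z_0$ is finite over $Q_\delta$. Lift $f$ and $a$ to polynomials in $(u;x,y,w)$, and write $f=(f',f'')$, where $f'$ has $m$ entries.

\emph{The homotopy.} Introduce variables $v=(v_1,\dots,v_n)$ and a parameter $\lambda$. On $\A^{m+n}\times Q_d\times\A^1$ consider
\begin{equation}\label{eq:homotopy}
H=\big(f'(u;v,\lambda y,w),\ \ \lambda v-x,\ \ f''(u;v,\lambda y,w)\big),\qquad\tilde a=a(u;v,\lambda y,w).
\end{equation}
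Let $Y$ be the subscheme $\{x=\lambda v\}$. On $Y$ we have $v\cdot\lambda y=x\cdot y=g(w)$, so
\[
\psi=(u;v,\lambda y,w):Y\to\A^m\times Q_d
\]
is a morphism, and $V(H)=\psi^{-1}(V(f))$. Hence $\mathcal Z=\psi^{-1}(Z)$ is open and closed in $V(H)$, and $\tilde a$ is invertible on it.

We check on an open cover that $\mathcal Z$ is finite over $Q_d\times\A^1$. Over $\{\lambda\neq0\}$, it is the base change of the finite morphism $Z\to Q_d$ along $(x,y,w,\lambda)\mapsto(x/\lambda,\lambda y,w)$. On the other hand, eliminating $x$ identifies $\mathcal Z$ with the base change of $(y,w):Z\to\A^n\times\A^{\delta+1}$ along $(y,w,\lambda)\mapsto(\lambda y,w)$. So $\mathcal Z$ is finite over the open subset $\{(\lambda y,w)\in\Omega\}$ of $(y,w,\lambda)$-space. Since $Q_d\times\A^1$ is separated over that space, $\mathcal Z$ is finite over the open subset $\{(\lambda y,w)\in\Omega\}$ of $Q_d\times\A^1$, which contains $\{\lambda=0\}$. Thus $(\mathcal Z,H,\tilde a)$ is a homotopy of systems.

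\emph{The end $\lambda=1$.} Put $x_\mu=x+\mu(v-\mu x)$, and consider
\[
\big(f'(u;x_\mu,y,w),\ \ v-\mu x,\ \ f''(u;x_\mu,y,w)\big),\qquad a(u;x_\mu,y,w).
\]
Where $v=\mu x$ we have $x_\mu=x$, so this is a homotopy in $\mu$ with support isomorphic to $Z\times\A^1$. At $\mu=1$ it is the end $\lambda=1$ of~\eqref{eq:homotopy}. At $\mu=0$ it is the system of Lemma~\ref{lem:formal}(iii). So the end $\lambda=1$ has class $[Z,f,a]$.

\emph{The end $\lambda=0$.} Here the support is $Z_0\times_{Q_\delta}L$, and the equations are $(f',-x,f'')$, with $f$ evaluated at $(u;v,0,w)$. The block matrix $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)\in\SL_{2n}(k)$ carries the last $2n$ equations $(-x,f'')$ to $(f'',x)$. So we may use the data
\[
\big(f(u;v,0,w),\ x\big),\qquad a(u;v,0,w).
\]
Pass to the Nisnevich neighborhood $\A^{m+n}\times\widetilde U$ of the support, and substitute $w+\mu(\rho-w)$ for $w$. Because $w\equiv\rho$ modulo $(x)$, neither the zero scheme nor the restriction of the unit to it depends on $\mu$. At $\mu=1$ we obtain
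\[
\big(f_0(u,v;\rho),\ x\big),\qquad a_0(u,v;\rho).
\]
The map~\eqref{eq:class} for these data first applies $(x,\rho)$ to the quadric, and then applies $(f_0,a_0)$ to $(u,v;\rho)$. Its class is therefore $(T^n\wedge[Z_0,f_0,a_0])\circ\theta$.
\end{proof}

\section{Noether normalization on quadrics}\label{sec:noether}

Admissibility is a form of Noether normalization. To achieve it we need changes of coordinates that preserve the quadric. Let $n\geq1$, and let $p=(p_1,\dots,p_n)$ be further variables. Then $Q_d\times\A^n$ is the hypersurface $q:=x\cdot y-g(w)=0$ in the affine space with coordinates $(x,y,w,p)$.

Fix $1\leq i\leq n$, and denote by $\xi_1,\dots,\xi_d$ the $d$ variables
\[
x_1,\dots,x_{i-1},\quad y_{i+1},\dots,y_n,\quad w,\quad p_1,\dots,p_n,
\]
in this order. Let $r_1,\dots,r_d\in x_ik[x_i]$, and let $q^+$ be obtained from $q$ by substituting $\xi_j+r_j$ for each $\xi_j$. The difference $q^+-q$ is divisible by $x_i$ and does not involve $y_i$. So the formulas
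\begin{equation}\label{eq:sigma}
\sigma_i:\qquad\xi_j\mapsto\xi_j+r_j,\qquad y_i\mapsto y_i-\frac{q^+-q}{x_i},
\end{equation}
with all other variables fixed, define an automorphism of affine space that preserves $q$. Replacing $r_j$ by $\lambda r_j$ shows that its restriction to $Q_d\times\A^n$ is homotopic to the identity.

\begin{definition}\label{def:nu}
For $N\geq2$, put $b_i=N^{(nd+1)^{n-i}}$. Define $\sigma_i$ by~\eqref{eq:sigma} with $r_j=x_i^{b_i^j}$, and let $\sigma=\sigma_n\circ\dots\circ\sigma_1$, composed as morphisms of schemes. We define
\[
(\nu_N,p_N):\A^n\times Q_\delta\to Q_d\times\A^n
\]
to be the restriction of $\sigma$ to the subscheme $\{y=0,\ p=0\}$ of $Q_d\times\A^n$.
\end{definition}

\begin{proposition}\label{prop:noether}
Let $W\subset Q_d\times\A^n$ be an open and closed subscheme of the zero scheme of $n$ polynomials of degree at most $D'$, where $D'\geq1$. Suppose that $\dim W\leq d$.
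\begin{enumerate}[(i)]
\item If $N>2(D')^n$ and $\sigma$ is as in Definition~\ref{def:nu}, then the projection $(y,w,p)$ is finite on $\sigma^{-1}(W)$.
\item If $k$ is infinite, the same conclusion holds with $r_j=c_{ij}x_i$ in the definition of $\sigma_i$, for suitable $c_{ij}\in k$. In this case $\sigma$ is affine-linear.
\end{enumerate}
\end{proposition}
\begin{proof}
Finiteness can be checked over $\bar k$ and on reduced schemes, so we work with closed subsets over $\bar k$. Put $W_n=W$ and $W_{i-1}=\sigma_i^{-1}(W_i)$, so that $W_0=\sigma^{-1}(W)$. Let
\[
R_i=\bar k[x_1,\dots,x_i,y_{i+1},\dots,y_n,w,p].
\]
We prove by descending induction that on $W_i$ the functions $x_{i+1},\dots,x_n$ are integral over $R_i$. For $i=n$ there is nothing to prove, and for $i=0$ this is the proposition.

Assume the claim for some $i\geq1$. The pullback $\sigma_i^*$ fixes $x_{i+1},\dots,x_n$ and preserves $R_i=\bar k[x_i,\xi]$. Hence $x_{i+1},\dots,x_n$ are also integral over $R_i$ on $W_{i-1}$. Since $\bar k[\xi]\subset R_{i-1}$, it remains to see that $x_i$ is integral over $\bar k[\xi]$ on $W_{i-1}$.

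As $\dim W_i\leq d$, some nonzero polynomial $h(x_i,\xi_1,\dots,\xi_d)$ vanishes on $W_i$. Then $\sigma_i^*h=h(x_i,\xi_1+r_1,\dots,\xi_d+r_d)$ vanishes on $W_{i-1}$. It suffices to arrange that its leading coefficient as a polynomial in $x_i$ is a nonzero constant. In case (ii), choose $c_{ij}\in k$ so that the top homogeneous part of $h$ does not vanish at $(1,c_{i1},\dots,c_{id})$. The map $\sigma_i$ is then affine-linear, because $q$ is quadratic.

In case (i) it suffices to find $h$ of degree less than $b_i$. Indeed, the image of a monomial $x_i^{\alpha_0}\xi_1^{\alpha_1}\cdots\xi_d^{\alpha_d}$ is monic in $x_i$ of degree $\sum_j\alpha_jb_i^j$, and these numbers are distinct for the monomials of such an $h$.

To bound $\deg h$, define the degree of a closed set as the sum of the degrees of its irreducible components. We use three standard facts~\cite{Heintz}. The degree of an intersection is at most the product of the degrees. The degree does not increase on passing to the closure of a linear projection. A proper closed subset of degree at most $\Delta$ lies in the zero set of a nonzero polynomial of degree at most $\Delta$. By the last two facts, we need only show that $\deg W_i<b_i$.

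The variable $\xi_d=p_n$ does not occur in $q$, so $q^+-q$ has degree at most $2b_i^{d-1}\leq b_i^d$. Thus $\sigma_i$ is given by polynomials of degree at most $b_i^d$. Put $D_n=D'$ and $D_{i-1}=b_i^dD_i$. Then $W_i$ is a union of components of the zero set of $q$ and $n$ polynomials of degree at most $D_i$, so $\deg W_i\leq2D_i^n$. Finally, $2D_n^n<N=b_n$, and $2D_i^n<b_i$ implies
\[
2D_{i-1}^n=b_i^{nd}\cdot2D_i^n<b_i^{nd+1}=b_{i-1}.\qedhere
\]
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:systems}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:systems}]
Proposition~\ref{prop:desuspension} and Lemma~\ref{lem:theta} give
\[
[Z,f,a]\circ\kappa_d=T^n\wedge\big([Z_0,f_0,a_0]\circ\kappa_\delta\big).
\]
So $\dA(Z,f,a)=\dA(Z_0,f_0,a_0)$, which equals $\dB(Z_0,f_0,a_0)$ by Corollary~\ref{cor:n=0}.
\end{proof}

The system attached to a morphism may have a support of excess dimension, even all of $Q_d$. The variables $p$ are there to correct this.

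\begin{proof}[Proof of Theorem~\ref{thm:main}]
On $Q_d\times\A^n$, put
\[
\widetilde F=F-G^2p,\qquad W=V(\widetilde F)\smallsetminus V(G).
\]
We claim that $W$ is closed in $V(\widetilde F)$. Let $F^*=y\circ\varphi$. If $e$ is even, then $F\cdot F^*=G(1-G)$. On $V(\widetilde F)$ this becomes
\[
G\big(1-G(1+p\cdot F^*)\big)=0,
\]
so $W$ is the closed subset of $V(\widetilde F)$ where $G(1+p\cdot F^*)=1$. If $e$ is odd, then $F\cdot F^*+G\,(t\circ\varphi)=1$. So $G$ is invertible on $V(\widetilde F)$, and $W=V(\widetilde F)$.

Thus $(W,\widetilde F,G)$ is a system of level $0$ and codimension $n$ on $Q_d\times\A^n$. Its restriction to $p=0$ is the pullback of the tautological system along $\varphi$. Moreover, $W$ is the graph of $F/G^2$ over the open subset $\{G\neq0\}$ of $Q_d$, so $\dim W\leq d$.

Apply Proposition~\ref{prop:noether}(i) with $D'=2D+1$, and pull the system back along
\[
Q_d\xrightarrow{(\id,0)}Q_d\times\A^n\xrightarrow{\ \sigma\ }Q_d\times\A^n.
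\]
Since $\sigma$ is homotopic to the identity, the resulting system on $Q_d$ has degree $\dA(\varphi)$. Its support is $\sigma^{-1}(W)\cap\{p=0\}$, on which $(y,w)$ is finite, so it is admissible. By Definition~\ref{def:nu}, its restriction to $y=0$ is the triple $(Z,f,a)$ in the statement. Hence $Z$ is finite over $R$, and Theorem~\ref{thm:systems} finishes the proof.
\end{proof}

\subsection{Computing the degree of a morphism}\label{sec:algorithm}
The proof uses only that $\sigma$ is a composite of automorphisms~\eqref{eq:sigma} and that $(y,w,p)$ is finite on $\sigma^{-1}(W)$. This gives the following procedure, in which the finiteness can be tested with a Gr\"obner basis.

\begin{enumerate}
\item Read off $F$ and $G$ from $\varphi$, and form $\widetilde F=F-G^2p$ and $W$.
\item Choose $\sigma=\sigma_n\circ\dots\circ\sigma_1$ such that $(y,w,p)$ is finite on $\sigma^{-1}(W)$. The choice of Definition~\ref{def:nu} with $N>2(2D+1)^n$ always works. If $k$ is infinite, an affine-linear choice exists.
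\item Set $y=p=0$ in $\widetilde F\circ\sigma$ and $G\circ\sigma$ to obtain $f$ and $a$. Find a basis of $R[x,a^{-1}]/(f)$.
\item Expand $\Bez(f)$ in this basis. If $e$ is odd, also compute $\Bez(af)$ and $\Nm(a)$. Apply $\partial$ as in Definition~\ref{def:bez}.
\end{enumerate}

For odd $d$, the last two steps can be carried out over $k(s)$. For odd $e$, the only input is the unimodular row $(F_1,\dots,F_n,G)$, so the procedure applies to every morphism $Q_d\to\A^{n+1}\smallsetminus0$.

\section{Examples}\label{sec:examples}

In small cases one can often omit the variables $p$ and apply Theorem~\ref{thm:systems} directly.

\begin{example}\label{ex:swap}
Let $\varphi(x,y,z)=(y,x,z)$ on $Q_2$. Precompose with the automorphism $z\mapsto z+x$, $y\mapsto y+1-2z-x$, which is of type~\eqref{eq:sigma}. The resulting system has $f=y+1-2z-x$ and $Z=V(f,z+x)$. It is admissible because $x=-z$ on $Z$. Now set $y=0$. Over $z=0$ the support is empty. Over $z=1$ it is the simple zero of $f=-1-x$. Hence $\dA(\varphi)=-\gw{-1}$. This class has negative rank, so it is not the degree of any collection of isolated zeros.
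\end{example}

\begin{example}
Identify $Q_3$ with $\SL_2$ by $M=\left(\begin{smallmatrix}s&x\\-y&t\end{smallmatrix}\right)$, and let $\varphi(M)=M^2=(s+t)M-1$. After precomposing with $t\mapsto t+x$, $y\mapsto y-s$, we have
\[
f=(s+t+x)x,\qquad a=(s+t+x)s-1,\qquad Z=V(f).
\]
The system is admissible because $f$ is monic in $x$. Set $y=0$ and $\tau=s+s^{-1}$. Over $k(s)$ the zeros are $x=0$ and $x=-\tau$. At these points $df/dx$ equals $\tau$ and $-\tau$, while $a$ equals $s^2$ and $-1$. Therefore
\[
\Nm(a)=-s^2,\qquad\beta_{af}-\beta_f=\gw{\tau,\tau}-\gw{\tau,-\tau}.
\]
Since $\partial\gw{\tau}=\gw{1}$, the degree has rank $2$ and Witt class $2\gw{1}$. So $\dA(\varphi)=\gw{1,1}$, in agreement with the Eckmann--Hilton argument.
\end{example}

\begin{example}
For $c\in k^\times$, consider the unimodular row $(x_1,\dots,x_n,c+(1-c)z)$ on $Q_{2n}$. Its system is admissible. On $y=0$ it has one simple zero over $z=0$, where $a=c$, and one over $z=1$, where $a=1$. The degree is the pair $(c,\gw{c}-\gw{1})$, which is the symbol $[c]\in\KMW_1(k)$.
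\end{example}

\begin{example}
In Theorem~\ref{thm:systems} it is not enough to assume that $Z_0$ is finite. On $Q_2$, let $f=y-z^2$. Then
\[
V(f)=\{y=z=0\}\sqcup Z,\qquad Z=\{y=z^2,\ z(1+x)=1\}.
\]
The system $(V(f),f)$ has degree $0$, because its class factors through $\A^1_+$. Along the first piece, $f\equiv y$ modulo the square of its ideal, so that piece has degree $-\gw{-1}$ by Example~\ref{ex:swap}. Hence $\dA(Z,f)=\gw{-1}$, although $Z_0$ is empty. Here $x$ escapes to infinity along $Z$ as $y$ tends to $0$.
\end{example}

\section{Application: homotopy classes of polynomial maps}\label{sec:application}

Two morphisms $Q_d\to Q_e$ are \emph{naively homotopic} if they are joined by a chain of morphisms $Q_d\times\A^1\to Q_e$. Theorem~\ref{thm:main} reduces this relation to a comparison of explicit forms and norms.

\begin{corollary}
Let $k$ be any field and let $e\geq3$. Two morphisms $Q_d\to Q_e$ are naively homotopic if and only if the B\'ezoutian degrees attached to them in Theorem~\ref{thm:main} agree. Every element of $\KMW_{\eps-\delta}(k)$ occurs as such a degree.
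\end{corollary}
\begin{proof}
Naive homotopy classes of morphisms from a smooth affine scheme to $Q_e$ are the same as morphisms in the unstable $\A^1$-homotopy category. This is~\cite[Theorem~4.2.1]{AHW} for odd $e$ and~\cite{Asok} for even $e$. Free and pointed classes agree, since $Q_3$ is an $\A^1$-connected group and $Q_e$ is $\A^1$-simply connected for $e\geq4$. By~\cite[Theorems~6.13 and~6.40]{Morel}, the degree identifies the pointed classes with $\KMW_{\eps-\delta}(k)$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
For the target $Q_2\simeq\P^1$, the stable degree is not a complete invariant. However, the pointed homotopy problem reduces to the case $e=3$ through the $\Gm$-torsor $\A^2\smallsetminus0\to\P^1$. Pointed morphisms and homotopies from $Q_3$ to $\P^1$ lift uniquely to $\A^2\smallsetminus0$. Two pointed morphisms $\varphi,\psi:Q_2\to\P^1$ whose degrees have the same rank satisfy $\varphi=M\cdot\psi$ for a pointed morphism $M:Q_2\to\SL_2$; this action is the one used in~\cite{BHQW}. As $Q_2$ is a suspension, $[\varphi]-[\psi]$ is the image of $[M]$ under the injection $[Q_2,\SL_2]_\bullet\to[Q_2,\P^1]_\bullet$ of unstable pointed classes. So $\varphi$ and $\psi$ are pointed homotopic exactly when $\dA(M)=0$, and Theorem~\ref{thm:main} computes $\dA(M)$.
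\end{remark}

Our B\'ezoutians involve only $n$ variables, although $Q_{2n}$ has dimension $2n$. This limits the size of the degree.

\begin{corollary}
Let $k$ be infinite, let $n\geq1$, and let $\varphi:Q_{2n}\to Q_{2n}$ be given by polynomials of degree at most $D$. Then $\dA(\varphi)$ is a difference of two forms of rank at most $(2D+1)^n$. The exponent $n$ is optimal: for each $r\geq1$ there is such a morphism with $D=4nr$ and $\rank\dA(\varphi)=r^n$.
\end{corollary}
\begin{proof}
Use an affine-linear $\sigma$ in Section~\ref{sec:algorithm}. Over each of $z=0$ and $z=1$, the tuple $f$ consists of $n$ polynomials of degree at most $2D+1$ in $n$ variables. By B\'ezout's theorem, its isolated zeros have total length at most $(2D+1)^n$.

For the second claim, choose $c(z)$ of degree less than $2nr$ with $c\equiv0\bmod z^{nr}$ and $c\equiv1\bmod(1-z)^{nr}$. On $Q_{2n}$ we have $c(1-c)=(x\cdot y)^{nr}h(z)$ with $\deg h<2nr$. Each monomial of $(x\cdot y)^{nr}$ is divisible by some $x_i^r$, so $c(1-c)=\sum_ix_i^rF_i^*$ with $\deg F_i^*\leq4nr$. Let $\varphi=(x_1^r,\dots,x_n^r,F^*,c)$. Its system is admissible, because the $x_i$ are nilpotent on the support. On $y=0$, the support is $\Spec k[x]/(x_1^r,\dots,x_n^r)$ over $z=0$ and is empty over $z=1$. By Theorem~\ref{thm:systems}, the rank of $\dA(\varphi)$ is $r^n$.
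\end{proof}

\end{document}
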